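# The Godement criterion without integrability, and its sharp $L^p$ range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $L^1$–Godement theorem says that an integrable invariant kernel on $N\times N$ complex covariance matrices is positive definite exactly when its spherical transform is positive. We prove that, for real and complex covariance matrices, this criterion holds in $L^p$ if and only if $p\le 2(N-1)/(N-2)$. We then remove integrability altogether: a continuous invariant kernel is positive definite if and only if one explicit scalar kernel on $\mathbb R^N$ is. These results are the two ends of a finite sequence of criteria, and we determine the sharp exponent of each. We also find the sharp exponent of the Godement criterion on every symmetric space of noncompact type.

## 1. Introduction

Let $N\ge2$, let $\mathbb F=\mathbb R$ or $\mathbb C$, and put $d=\dim_{\mathbb R}\mathbb F$. Let $M$ be the cone of positive definite $N\times N$ matrices over $\mathbb F$. The group $G=GL_N(\mathbb F)$ acts by $g\cdot x=gxg^*$, and $U$ is the stabiliser of the identity. We write $dx$ for the invariant measure and $du$ for normalised Haar measure. Functions invariant under $U$ are called *radial*.

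The continuous invariant kernels are $\mathcal K(x,y)=f(y^{-1/2}xy^{-1/2})$ with $f$ continuous and radial. We call $f$ positive definite when $\mathcal K$ is, that is, when all its Gram matrices are positive semidefinite.

Let $\Delta_j$ be the $j$-th leading principal minor, with $\Delta_0=1$. Put $\delta_j=j-\frac{N+1}2$ and $W=S_N$. For $\lambda\in\mathbb C^N$, the spherical function $\Phi_\lambda$ is defined by
$$e_\lambda=\prod_{j=1}^N(\Delta_j/\Delta_{j-1})^{\frac d2(\lambda_j+\delta_j)},\qquad \Phi_\lambda(x)=\int_Ue_\lambda(u\cdot x)\,du .$$
The spherical transform is $\hat h(\lambda)=\int h\,\Phi_\lambda\,dx$. We call $\lambda$ *Hermitian* if $-\bar\lambda\in W\lambda$.

A *string* of length $m$ is a sequence $(a+m-1,\dots,a+1,a)$. Its centre is $a+\frac{m-1}2$. Let $\Lambda$ be the set of $\lambda$ whose coordinates can be partitioned into strings with imaginary centre, and pairs of strings of equal length with centres $it\pm\sigma$, where $t\in\mathbb R$ and $0<\sigma<\frac12$.

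### Previously known results

* Said, Steinert and Mostajeran [1] prove the $L^1$–Godement theorem for $\mathbb F=\mathbb C$: an integrable $f$ is positive definite if and only if it is the inverse spherical transform of a nonnegative integrable function. Da Costa, Mostajeran, Ortega and Said [2] prove the $L^1$ and $L^2$ versions on symmetric spaces of noncompact type.
* By Godement [3], every positive definite $f$ is a unique mixture of positive definite spherical functions. By Stein [4] and Vogan [5], $\Phi_\lambda$ is positive definite exactly when $\lambda\in\Lambda$. As [2] stresses, the difficulty is to decide whether a given $f$ is such a mixture.
* Barker [6] related $L^p$ conditions to the support of the mixing measure. He asked whether positive definiteness can be tested on radial functions alone, and Sitaram [7] showed that in general it cannot. Pusti [8] gave integral representations of functions that pass the radial test.
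* For a single irreducible spherical representation of a split classical group, Barbasch [9] showed that a small set of "relevant" $U$-types detects unitarity.

### New results

Let $PW$ be the space of Laplace transforms $\hat\phi(\lambda)=\int\phi(s)e^{\lambda\cdot s}ds$ with $\phi\in C_c^\infty(\mathbb R^N)$. It carries the involution $v^*(\lambda)=\overline{v(-\bar\lambda)}$. The spherical transform maps the radial test functions bijectively onto the symmetric elements $PW^W$. So every continuous radial $f$ has a *generalised spherical transform*, the functional on $PW^W$ given by
$$\omega_f(\hat h)=\int f\,h\,dx .$$
We call $\omega_f$ *positive* if $\omega_f(vv^*)\ge0$ for all $v\in PW^W$. This is Barker's radial test. If $f$ is in $L^1$ or $L^2$, then
$$\omega_f(v)=\int_{\mathbb R^N}\hat f(-it)\,v(it)\,d\mathrm{Pl}(t),\tag{1}$$
where $\mathrm{Pl}$ is the Plancherel measure. In that case positivity means exactly that $\hat f\ge0$ on $i\mathbb R^N$.

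We give two equivalent forms of a test of order $k$. The first uses the scalar kernel on $\mathbb R^N$
$$\mathcal K_k(s,t)=\int_U\mathcal K(e^s,\,u\,e^t u^*)\,|\Delta_k(u)|^2\,du,\qquad e^s=\operatorname{diag}(e^{s_1},\dots,e^{s_N}).$$

For the second, let $D_k$ be the permutation representation of $W$ with an orthonormal basis indexed by the $k$-subsets $J\subset\{1,\dots,N\}$. Let $\pi_i$ be the transposition $(i,i+1)$. Let $\mathcal E_k$ be the space of maps $\psi:\mathbb C^N\to D_k$ with components in $PW$ that satisfy
$$(1+z)\,\psi(\pi_i\lambda)=(1+z\pi_i)\,\psi(\lambda),\qquad z=\lambda_{i+1}-\lambda_i,\quad 1\le i<N.\tag{2}$$
Put
$$Q_\psi(\lambda)=\sum_J\psi_J(\lambda)\psi_J^*(\lambda)=\langle\psi(\lambda),\psi(-\bar\lambda)\rangle .$$
The symmetric matrix $R(z)=(1+z\pi_i)/(1+z)$ satisfies $R(z)R(-z)=1$, so $Q_\psi\in PW^W$. Note that $\mathcal E_0=PW^W$.

**Theorem 1.** *Put $n=\lfloor N/2\rfloor$, and for $0\le k<n$ put*
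$$p_k=\frac{2(N-1)}{N-2-k}\in(2,\infty].$$
*Let $f$ be continuous and radial. Assume either that $k=n$, with no further hypothesis on $f$, or that $k<n$ and $f\in L^p$ for some $1\le p\le p_k$. The following are equivalent.*

* *(a) $f$ is positive definite.*
* *(b) $\mathcal K_k$ is a positive definite kernel on $\mathbb R^N$.*
* *(c) $\omega_f(Q_\psi)\ge0$ for all $\psi\in\mathcal E_k$.*
* *(d) $f=\int\Phi_\lambda\,d\mu(\lambda)$ for a finite positive measure $\mu$ on $\Lambda/W$.*

*Every exponent is sharp: if $k<n$ and $p>p_k$, some bounded $f\in L^p$ satisfies (b) and (c) but not (a). Moreover, $n$ is the smallest order that works with no hypothesis on $f$.*

For $k=0$, condition (c) says that the spherical transform is positive. So **the $L^p$–Godement theorem holds exactly for $p\le2(N-1)/(N-2)$.** The case $k=0$, $p=1$, $\mathbb F=\mathbb C$ gives the main theorem of [1].

For $\mathbb F=\mathbb C$, condition (c) is Euclidean. Let $V$ be the Vandermonde polynomial and $\mathsf D(s)=\prod_{i<j}\sinh\frac{s_j-s_i}2$. For symmetric $\phi$, the Gelfand–Naimark formula (see [1]) shows that $V(-\partial)\phi/\mathsf D$ has spherical transform a positive constant times $\hat\phi$. Hence
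$$\omega_f(\hat\phi)=C\int f(e^s)\,\mathsf D(s)\,[V(-\partial)\phi](s)\,ds .$$

Now let $X=G/U$ be any Riemannian symmetric space of noncompact type, with root multiplicities $m_\alpha$, Weyl group $W$ and half-sum $\rho$. Positivity of $\omega_f$ is defined as before. For an indivisible positive root $\alpha$, put
$$\lambda_\alpha=\frac{\langle\lambda,\alpha\rangle}{\langle\alpha,\alpha\rangle},\qquad \kappa_\alpha=\frac{m_\alpha}2+\min(1,m_{2\alpha}).$$
Then set
$$\theta_X=\min_\alpha\frac{\kappa_\alpha}{\rho_\alpha}\in(0,1],\qquad p_X=\frac2{1-\theta_X}\in(2,\infty].$$

**Theorem 2.** *Let $1\le p\le\infty$. The statement "a continuous radial $f\in L^p(X)$ is positive definite if and only if $\omega_f$ is positive" holds exactly when $p\le p_X$.*

This improves the theorems of [2] on every $X$, and gives the exact $L^p$ range in which Barker's question has a positive answer. Some values are:

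| Space | $p_X$ |
|---|---|
| real or complex hyperbolic space | $\infty$ |
| quaternionic hyperbolic $m$-space, $m\ge2$ | $2m+1$ |
| octonionic hyperbolic plane | $11/3$ |
| $G$ simple, split or complex, with Coxeter number $h$ | $2(h-1)/(h-2)$ |

The equivalence of (a) and (d) is the known result of [3–5]. To my knowledge, the criteria (b) and (c) for arbitrary $f$, and the sharp exponents $p_k$ and $p_X$, are new. The choice of $U$-types and the use of nested strings follow Barbasch [9], and Section 4 uses the fusion method of Kulish, Reshetikhin and Sklyanin [10]. Growth conditions are removed by an energy estimate in Section 5.

## 2. Standard facts and two lemmas

This section applies to both $X$ and $M$. On $X$, put $e_\lambda(x)=e^{(\lambda+\rho)(A(x))}$, where $A$ is the Iwasawa projection. On $M$, the role of $\rho$ is played by $\delta$, and "$\operatorname{Re}\lambda$ is dominant" means $\operatorname{Re}\lambda_1\le\dots\le\operatorname{Re}\lambda_N$.

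We regard functions on $G/U$ as functions on $G$, with $h^*(g)=\overline{h(g^{-1})}$. We write $\mathcal K^\lambda$ for the kernel of $\Phi_\lambda$. We use the following facts.

**(F1)** [11, Ch. IV] The spherical transform is a topological $*$-isomorphism from the convolution algebra $\mathcal A$ of radial test functions onto $PW^W$.

**(F2)** [11, Ch. IV] $\mathcal K^\lambda(x,y)=\int_Ue_\lambda(u\cdot x)\,e_{-\lambda}(u\cdot y)\,du$.

**(F3)** [12, Ch. II–III] Let $T$ be the centraliser in $U$ of the Cartan subspace. If $\operatorname{Re}\lambda$ is dominant, the Poisson transform $F\mapsto\int_Ue_\lambda(u\cdot x)F(u)\,du$ is injective on $L^2(T\backslash U)$.

**(F4)** [12, Ch. III, Theorem 5.1] The transform $\tilde h(\lambda,u)=\int h(x)e_\lambda(u\cdot x)\,dx$ is injective on $C_c^\infty(G/U)$. Its image consists of the smooth functions $\Psi(\lambda,u)$, $u\in T\backslash U$, that are of Paley–Wiener type uniformly in $u$ and for which $\int_Ue_{-\lambda}(u\cdot x)\Psi(\lambda,u)\,du$ is $W$-invariant in $\lambda$ for every $x$.

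**(F5)** [13] If $2\le q\le\infty$, $1/q+1/q'=1$ and $h$ is radial, then $\|h*g\|_{q'}\le\|g\|_{q'}\int|h|\,\Phi_{(1-2/q)\rho}\,dx$.

**(F6)** [14, Proposition 2.4] For $2\le q<\infty$, we have $\Phi_\lambda\in L^{q+\varepsilon}(X)$ for all $\varepsilon>0$ if and only if $\operatorname{Re}\lambda\in(1-2/q)\operatorname{conv}(W\rho)$. Also, $\Phi_\lambda$ is bounded if and only if $\operatorname{Re}\lambda\in\operatorname{conv}(W\rho)$ [11, Ch. IV].

The cone $M$ is the product of the symmetric space $\{\det=1\}$ and the line with coordinate $\log\det$. Facts (F1)–(F5) pass to $M$ by ordinary Fourier analysis on that line. We use (F6) on $\{\det=1\}$. There it determines $\operatorname{Re}\lambda$ fully, because Hermitian parameters satisfy $\sum\operatorname{Re}\lambda_j=0$.

In the rest of this section $\omega=\omega_f$ is positive, and $\|v\|=\omega(vv^*)^{1/2}$. The first lemma is a form of the Bochner–Raikov theorem.

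**Lemma 3.** *Let $\nu$ be a continuous seminorm on $PW^W$ such that $\|av\|\le\nu(a)\|v\|$ for all $a,v$. Let $Z$ be the set of Hermitian $\lambda$, modulo $W$, with $|a(\lambda)|\le\nu(a)$ for all $a$. Assume that $\operatorname{Re}Z$ is bounded. Then $f=\int_Z\Phi_\lambda\,d\mu$ for a finite positive measure $\mu$.*

*If moreover $Q\in PW^W$ and $\omega(Qvv^*)\ge0$ for all $v$, then $Q\ge0$ on $\operatorname{supp}\mu$.*

*Proof.* The algebra $PW^W$ acts boundedly on its Hilbert completion for $\|\cdot\|$, and generates a commutative $C^*$-algebra. Let $g_j\in\mathcal A$ be an approximate identity. As $i,j\to\infty$, the number $\omega(\hat g_i\hat g_j^*)$ tends to the value of $f$ at the base point. So $\hat g_j$ converges to a vector $\xi$, and $\omega(a)=\langle a\xi,\xi\rangle$.

A character of the $C^*$-algebra restricts to a nonzero continuous $*$-character of $\mathcal A$. This is a radial joint eigendistribution of the invariant differential operators, hence a spherical function. So the character is evaluation at some $\lambda\in Z$. This $\lambda$ depends continuously on the character, because $q(\lambda)=(qa)(\lambda)/a(\lambda)$ for invariant polynomials $q$ and suitable $a$.

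The spectral theorem now gives a finite positive measure with $\omega(a)=\int_Za\,d\mu$. Since $|\Phi_\lambda|\le\Phi_{\operatorname{Re}\lambda}$, Fubini's theorem gives the formula for $f$.

On $Z$ we have $v^*=\bar v$, so $PW^W$ is dense in $C_0(Z)$ by Stone–Weierstrass. If $\int|v|^2Q\,d\mu\ge0$ for all $v$, then $Q\mu$ is a positive measure. The last claim follows. ∎

**Lemma 4.** *If $f\in L^p$, then Lemma 3 applies, with $\operatorname{Re}Z\subset\theta\operatorname{conv}(W\rho)$ for $\theta=\max(0,1-2/p)$.*

*Proof.* Put $q=\max(p,2)$ and $\nu(\hat h)=\int|h|\,\Phi_{\theta\rho}\,dx$. This norm is submultiplicative and $*$-invariant.

Let $v=\hat g$ with $g\in\mathcal A$. The function $F(x)=\int_Gf(xy)g(y)\,dy$ lies in $L^p\cap L^\infty\subset L^q$. By (F5),
$$|\omega(\hat h\,vv^*)|=\Big|\int F\cdot(h*g^*)\Big|\le C_v\,\nu(\hat h).$$
With $b=aa^*$, repeated use of Cauchy–Schwarz gives
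$$\|av\|^2\le\|v\|^{2-2^{1-j}}\,\omega(b^{2^j}vv^*)^{2^{-j}}\le\|v\|^{2-2^{1-j}}\,C_v^{2^{-j}}\,\nu(a)^2 .$$
Letting $j\to\infty$ gives $\|av\|\le\nu(a)\|v\|$. For $\lambda\in Z$ we have $|\Phi_\lambda|\le\Phi_{\theta\rho}$, and (F6) gives the bound on $\operatorname{Re}\lambda$. ∎

## 3. The averaged kernels

In Sections 3–6 we work on $M$, where $T$ is the diagonal subgroup of $U$.

Let $\tau$ be the conjugation action of $U$ on $\operatorname{End}(\wedge^k\mathbb C^N)$, with the Hilbert–Schmidt inner product. The $T$-fixed elements are the diagonal matrices, which we identify with $D_k$. Let $P$ be the diagonal matrix unit indexed by $\{1,\dots,k\}$. Since $\langle\tau(u)P,P\rangle=|\Delta_k(u)|^2$,
$$\mathcal K_k(s,t)=\iint\mathcal K(u\cdot e^s,u'\cdot e^t)\,\langle\tau(u)P,\tau(u')P\rangle\,du\,du'.\tag{3}$$

Define
$$E_\lambda(s)=\int_Ue_\lambda(u\cdot e^s)\,\tau(u)P\,du .$$
This vector lies in $D_k$, because $e_\lambda$ is $T$-invariant. By (3) and (F2),
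$$\mathcal K^\lambda_k(s,t)=\langle E_\lambda(s),E_{-\bar\lambda}(t)\rangle.\tag{4}$$

Call a function $h$ on $M$ *equivariant* if $h(u\cdot x)=\tau(u)h(x)$. Then $h(e^s)$ is diagonal, and permuting $s$ permutes its entries. So $h$ is determined by the scalar function $h^\flat(s)=\langle h(e^s),P\rangle$.

For $c\in D_k$, the Poisson integral $\mathcal P_\lambda c(x)=\int_Ue_\lambda(u\cdot x)\,\tau(u)^{-1}c\,du$ is equivariant, and
$$(\mathcal P_\lambda c)^\flat(s)=\sum_Jc_J\,E_\lambda(s)_J.\tag{5}$$

**Lemma 5.** *For $v\in PW^W$ and $s\in\mathbb R^N$, the map $\lambda\mapsto v(\lambda)E_\lambda(s)$ belongs to $\mathcal E_k$. If $\operatorname{Re}\lambda$ is dominant, then $\{\psi(\lambda):\psi\in\mathcal E_k\}=D_k$.*

*Proof.* As a function of $\lambda$, $E_\lambda(s)$ is the Laplace transform of a compactly supported measure. So the components of $vE_\lambda(s)$ lie in $PW$.

To prove (2), it suffices to show that the $\pi_i$-even part of $E_\lambda(s)$ is even in $z$, and that its $\pi_i$-odd part is $1+z$ times an even function of $z$. Here $\lambda_i+\lambda_{i+1}$ and the other coordinates are fixed. Let $U_i\subset U$ be the $2\times2$ block subgroup in positions $i,i+1$. By invariance of $du$, it is enough to prove these two properties for the diagonal of
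$$\int_{U_i}e_\lambda(w\cdot x)\,\tau(w)A\,dw,$$
with $x\in M$ and the matrix $A$ arbitrary.

Only the $i$-th leading minor of $w\cdot x$ depends on $w$. Taking a Schur complement gives
$$e_\lambda(w\cdot x)=c(\lambda,x)\,\big((wyw^*)_{11}\big)^{-d(1+z)/2},$$
where $c$ is symmetric in $\lambda_i,\lambda_{i+1}$ and $y$ is a positive definite $2\times2$ matrix of determinant one.

The $\pi_i$-even part of the diagonal of $\tau(w)A$ does not depend on $w$. Each entry of the odd part has the form $(wBw^*)_{11}$ with $B$ traceless. After translating $w$, we may assume $y=\operatorname{diag}(e^r,e^{-r})$. Averaging over $w\mapsto w\operatorname{diag}(1,-1)$ then lets us assume that $B$ is diagonal.

Put $\eta=|w_{11}|^2-|w_{12}|^2$. Its density on $[-1,1]$ is proportional to $(1-\eta^2)^{d/2-1}$. We have $(wyw^*)_{11}=\cosh r+\eta\sinh r$, and $(wBw^*)_{11}$ is a multiple of $\eta$. Define
$$I_\beta(\zeta)=\int_{-1}^1(1-\eta^2)^{\beta-1}(\cosh r+\eta\sinh r)^{-\beta-\zeta}\,d\eta .$$
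Apart from factors independent of $z$, the even part is $I_{d/2}(dz/2)$. After an integration by parts, the odd part is $(1+z)\,I_{d/2+1}(dz/2)$.

For $r\neq0$, the substitution $e^t=\cosh r+\eta\sinh r$ gives
$$I_\beta(\zeta)=C_{\beta,r}\int_{-r}^r(\cosh r-\cosh t)^{\beta-1}e^{-\zeta t}\,dt,$$
which is even in $\zeta$. The case $r=0$ is trivial. This proves (2).

Now let $\operatorname{Re}\lambda$ be dominant, and suppose $\sum_Jc_JE_\lambda(s)_J=0$ for all $s$. Then $\mathcal P_\lambda c=0$ by (5), so $c=0$ by (F3). Hence the vectors $E_\lambda(s)$ span $D_k$. ∎

**Lemma 6.** *For every continuous radial $f$ and every $k$, (a) implies (b), and (b) implies (c).*

*Proof.* The first implication follows from (3) and the Schur product theorem.

Assume (b). Let $\psi\in\mathcal E_k$ and put $\Psi(\lambda,u)=\tau(u)^{-1}\psi(\lambda)$. By (2) and Lemma 5, the sum $\sum_J\psi_J(\lambda)E_{-\lambda}(s)_J$ is symmetric in $\lambda$. By (5), so is $\mathcal P_{-\lambda}\psi(\lambda)$. Hence (F4) gives a matrix-valued test function $h$ with $\tilde h=\Psi$. By uniqueness, $h$ is equivariant.

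Let $g=\sum_{I,J}h_{IJ}^**h_{IJ}\in\mathcal A$. For every continuous radial $f$,
$$\int fg\,dx=\iint\mathcal K(x,y)\,\langle h(x),h(y)\rangle\,dx\,dy.\tag{6}$$
Applying (6) to $\Phi_\lambda$ and using (F2) shows that $\hat g=Q_\psi$.

Use polar coordinates $x=u\cdot e^s$, in which $dx=\jmath(s)\,ds\,du$ with $\jmath$ symmetric. The $\binom Nk$ diagonal entries of $h(e^s)$ contribute equally to (6). By (3),
$$\omega_f(Q_\psi)=\binom Nk^2\iint\mathcal K_k(s,t)\,h^\flat(s)\,\overline{h^\flat(t)}\,\jmath(s)\,\jmath(t)\,ds\,dt\ \ge\ 0 .\qquad∎$$

## 4. The parameters that pass the test of order $k$

Call a Hermitian $\lambda$ *$k$-positive* if $Q_\psi(\lambda)\ge0$ for all $\psi\in\mathcal E_k$. Every Hermitian $\lambda$ is $0$-positive.

Let $C_l\subset\mathbb C$ be the set of numbers that occur at least $l$ times among the coordinates of $\lambda$. Split each $C_l$ into maximal runs $\{a,a+1,\dots,a+m-1\}$. This partitions the coordinates of $\lambda$ into strings.

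If $\lambda$ is Hermitian, the map $\zeta\mapsto-\bar\zeta$ permutes the runs of each $C_l$. So each string either has imaginary centre, or belongs to a *pair of type $(m,\sigma)$*: two strings of length $m$ with centres $it\pm\sigma$, where $\sigma>0$. Since the two are distinct maximal runs,
$$2\sigma\notin\{1,\dots,m\}.\tag{7}$$

**Proposition 7.** *Let $1\le k\le N/2$. A Hermitian $\lambda$ is $k$-positive if and only if each of its pairs satisfies*
$$2\sigma<\max(1,\,m-k+1).$$

*Proof.* Identify $D_k$ with the weight-$k$ subspace of $(\mathbb C^2)^{\otimes N}$, spanned by the basic tensors in which the second basis vector occurs $k$ times. Then $W$ permutes the tensor factors and commutes with $GL_2$. Write $\pi_{ij}$ for transpositions of factors, and $S^m$ for the symmetric tensors in $m$ factors.

By (2) with $z=-1$, if consecutive coordinates of $\lambda$ form a string, then $\psi(\lambda)$ is symmetric in the corresponding factors.

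When we move coordinates, we let each tensor factor travel with its coordinate. In this convention, (2) says that changing adjacent coordinates $(b',b)$ into $(b,b')$ multiplies $\psi$ by $(z+\pi)/(z+1)$. Here $z=b-b'$, and $\pi$ transposes the two factors.

*Step 1: moving one coordinate across a string.* Let $\Sigma=(a+m-1,\dots,a)$ have factors $1,\dots,m$. Suppose it is followed by a coordinate $b\ne a-1$, with factor $0$. We claim that changing $(\Sigma,b)$ into $(b,\Sigma)$ multiplies $\psi$ by
$$\frac{c+\sum_{i=1}^m\pi_{i0}}{c+m},\qquad c=b-a-m+1.\tag{8}$$
Since $\pi_{10}\pi_{i0}=\pi_{i0}\pi_{1i}$, on tensors symmetric in $1,\dots,m$ we have
$$(c+\pi_{10})\Big(c+1+\sum_{i\ge2}\pi_{i0}\Big)=(c+1)\Big(c+\sum_{i\ge1}\pi_{i0}\Big).$$
This proves (8) for generic $b$ by induction on $m$, and then for all $b\neq a-1$ by continuity.

On $S^m\otimes\mathbb C^2$, the operator $\sum_i\pi_{i0}$ equals $m$ on $S^{m+1}$ and $-1$ on its orthogonal complement. So (8) is invertible unless $b=a+m$. In that case it is the projection onto $S^{m+1}$, and $(b,\Sigma)$ is again a string.

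*Step 2: assembling the strings.* List the strings as $\Sigma_1,\Sigma_2,\dots$, taking those of $C_1$ first, then those of $C_2$, and so on. List the two members of a pair consecutively, with the centre $it+\sigma$ first. Put $\lambda'=(\dots,\Sigma_2,\Sigma_1)$. We claim that
$$\{\psi(\lambda'):\psi\in\mathcal E_k\}=\text{the weight-}k\text{ part of }\bigotimes_jS^{|\Sigma_j|}.\tag{9}$$

Start from a dominant ordering, where the space of values is all of $D_k$ by Lemma 5. Suppose that the earlier strings have been moved to the right end. The remaining coordinates are still in dominant order.

Let the next string be the run $\{a,\dots,a+m-1\}$ of $C_l$. All remaining coordinates lie in $C_l$, so none equals $a-1$ or $a+m$. Regard one coordinate $a$ as a string of length one, and move it to the right through the remaining coordinates.

Suppose the moving string has length $j$ and meets $b$. If $b\ne a+j$, the operator (8) is invertible and leaves the space of values unchanged. If $b=a+j$, then $b$ joins the string, and $S^j\otimes\mathbb C^2$ is replaced by $S^{j+1}$. In dominant order, every copy of $a+j$ lies to the right of every copy of $a+j-1$. So the string is complete when it arrives. All these operators preserve weights, and (9) follows.

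*Step 3: exchanging the two strings of a pair.* Consider adjacent strings $(\Sigma,\Sigma+z)$ of length $m$, with $z=2\sigma>0$. Give $\Sigma$ the factors $1,\dots,m$, and give the coordinate $a+z+l-1$ the factor $m+l$. Move these coordinates across $\Sigma$ in the order $l=m,\dots,1$.

When factor $m+l$ is moved, the tensor is still symmetric in the factors $m+1,\dots,m+l$. So (8) acts as
$$\frac{z-m+1+L_{m+l}}{z+l},\qquad L_j=\sum_{i<j}\pi_{ij}.$$
The Jucys–Murphy elements $L_j$ commute. By Jucys's formula [15], $\prod_j(x+L_j)$ acts on an isotypic component of the symmetric group as the product of $x+\text{content}$ over the boxes of its diagram.

By the Clebsch–Gordan rule, $S^m\otimes S^m\cong\bigoplus_{r=0}^mS^{2m-2r}$. The $r$-th summand has diagram $(2m-r,r)$. The factors with $j\le m$ account for the first $m$ boxes of the first row. The other boxes have contents $m,\dots,2m-r-1$ and $-1,\dots,r-2$. So the product of our $m$ operators acts on the $r$-th summand as $\prod_{l=m-r+1}^m\frac{z-l}{z+l}$.

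Returning to the labelling of factors by position flips the two copies of $S^m$, which contributes $(-1)^r$. The exchange therefore acts on the $r$-th summand as
$$\beta_r=\prod_{l=m-r+1}^m\frac{l-2\sigma}{l+2\sigma}.\tag{10}$$

*Step 4: the form.* Let $\lambda''$ be obtained from $\lambda'$ by exchanging the two strings in every pair. Then $-\bar\lambda'$ differs from $\lambda''$ only by permutations inside the blocks.

Let $\Pi$ be the orthogonal projection that symmetrises each block. By (2), $\Pi\psi$ is unchanged by permutations of coordinates inside a block. Hence, with $\xi=\psi(\lambda')$,
$$Q_\psi(\lambda)=\langle\xi,\Pi\psi(-\bar\lambda')\rangle=\langle\xi,\psi(\lambda'')\rangle=\langle\xi,B\xi\rangle .$$
Here $B$ is the tensor product of the operators of Step 3, with the identity on unpaired strings.

Choose one summand $r$ for each pair. On the corresponding subspace, $B$ is the product of the numbers $\beta_r$. This subspace contains vectors of weight $k\le N/2$ exactly when the chosen $r$ add up to at most $k$. Also $\beta_0=1$, and $\beta_r\ne0$ by (7).

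By (9), $\lambda$ is therefore $k$-positive exactly when $\beta_r>0$ for every pair and every $r\le\min(k,m)$. By (10), this is the stated condition. ∎

## 5. Positivity forces a growth bound

The next proposition removes all hypotheses on the size of $f$. Note that (c) implies that $\omega=\omega_f$ is positive: take $\psi_J=v\in PW^W$ for all $J$.

**Proposition 8.** *Let $f$ be any continuous radial function that satisfies (c) for some $1\le k\le N-1$. Then Lemma 3 applies.*

*Proof.* Put $q_r(\lambda)=\sum_je^{r\lambda_j}$. We first prove that
$$\|q_rv\|\le C\,e^{N|r|}\,\|v\|\qquad(r\in\mathbb R,\ v\in PW^W).\tag{11}$$
Throughout, constants depend only on $N$.

Let $\chi(\zeta)=\prod_j(\zeta-\lambda_j)$ and $\partial=d/dr$. Define
$$Y(r)=\frac{v(\lambda)}{2\pi i}\oint\frac{e^{r\zeta}}{\chi(\zeta)}\,d\zeta=v(\lambda)\,r^{N-1}\int_{\substack{t_j\ge0\\ \sum t_j=1}}e^{r\lambda\cdot t}\,dt_1\cdots dt_{N-1},$$
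where the contour encloses all the $\lambda_j$. The second expression is the Hermite–Genocchi formula. It shows that $Y$ is a smooth map into $PW^W$. The first expression gives
$$\chi(\partial)Y=0,\qquad\chi'(\partial)Y=q_rv,\qquad Y^{(j)}(0)=0\ \ (j<N-1),\qquad Y^{(N-1)}(0)=v .$$

*A family of test vectors.* Fix $l\in\{0,\dots,N-1\}$ and put $A_i=\partial-\lambda_i-l$. Define
$$\psi_j=\prod_{i<j}A_i\prod_{i>j}(A_i-1)\,Y,\qquad F_j=\prod_{i\le j}A_i\prod_{i>j}(A_i-1)\,Y .$$
Then
$$F_j=A_j\psi_j,\qquad F_j-F_{j-1}=\psi_j,\qquad F_N=\chi(\partial-l)Y,\qquad F_0=\chi(\partial-l-1)Y .$$

The vector $\psi=(\psi_j)$ belongs to $\mathcal E_1$ for each $r$. Indeed, the sum $\psi_i+\psi_{i+1}$ and all other components are symmetric in $\lambda_i,\lambda_{i+1}$. The difference $\psi_{i+1}-\psi_i$ is $A_i-A_{i+1}+1=1+z$ times such a symmetric function.

Define the energy $H_l(r)=\omega(Q_\psi)$. Let $\psi_j^0=\psi_j-(F_N-F_0)/N$, so that $\sum_j\psi_j^0=0$. The vector $\big(\sum_{j\in J}\psi^0_j\big)_J$ lies in $\mathcal E_k$, and its $Q$ equals $\binom{N-2}{k-1}Q_{\psi^0}$. So (c) gives $\omega(Q_{\psi^0})\ge0$. Therefore
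$$H_l(r)\ \ge\ \frac1N\,\big\|\chi(\partial-l)Y-\chi(\partial-l-1)Y\big\|^2.\tag{12}$$

*The energy identity.* The involution sends the coordinate function $\lambda_j$ to $-\lambda_j$. Hence
$$F_jF_j^*-F_{j-1}F_{j-1}^*=F_j\psi_j^*+\psi_jF_j^*-\psi_j\psi_j^*=(\partial-2l-1)(\psi_j\psi_j^*).$$
Summing over $j$ and applying $\omega$ gives
$$H_l'-(2l+1)H_l=\|\chi(\partial-l)Y\|^2-\|\chi(\partial-l-1)Y\|^2 .$$
Now sum over $l$. Since $\chi(\partial)Y=0$, the right side telescopes to $-\|\chi(\partial-N)Y\|^2\le0$. So $H=\sum_lH_l$ satisfies $H'\le2NH$. At $r=0$ every $\psi_j$ equals $v$. Consequently
$$H(r)\le N^2e^{2Nr}\|v\|^2\qquad(r\ge0).$$

Let $\nabla\chi(\zeta)=\chi(\zeta)-\chi(\zeta-1)$. Newton's formula $\chi'=\sum_{j=1}^N\nabla^j\chi/j$ expresses $\chi'(\zeta)$ as a fixed linear combination of $\nabla\chi(\zeta-l)$, $0\le l<N$. With (12), this proves (11) for $r\ge0$. For $r<0$, use $q_{-r}=q_r^*$, which gives $\|q_{-r}v\|=\|q_rv\|$.

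*Conclusion.* Let $O_s(\lambda)=\sum_{w\in W}e^{w\lambda\cdot s}$. By inclusion–exclusion, $O_s$ is a fixed linear combination of the products $\prod_{B}q_{s_B}$, one for each set partition of $\{1,\dots,N\}$. Here $B$ runs over the blocks and $s_B=\sum_{j\in B}s_j$. So (11) gives $\|O_sv\|\le Ce^{N|s|_1}\|v\|$.

For symmetric $\phi$ we have $\hat\phi=\frac1{N!}\int\phi(s)O_s\,ds$. Hence $\|\hat\phi\,v\|\le\nu(\hat\phi)\|v\|$, where
$$\nu(\hat\phi)=C\int|\phi(s)|\,e^{N|s|_1}\,ds .$$

Finally, let $\lambda\in Z$. Then $|O_s(\lambda)|\le C'e^{N|s|_1}$, and in particular $|q_r(\lambda)|\le C'e^{N|r|}$. The Laplace transform of $q_r(\lambda)$ in $r$ is $\sum_j(\zeta-\lambda_j)^{-1}$, which therefore has no pole with $\operatorname{Re}\zeta>N$. Since $\lambda$ is Hermitian, $|\operatorname{Re}\lambda_j|\le N$ for all $j$. ∎

## 6. Proof of Theorem 1

### The equivalences

Lemma 6 gives (a)⇒(b)⇒(c). The implication (d)⇒(a) holds because $\Phi_\lambda$ is positive definite for $\lambda\in\Lambda$ [4, 5].

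Assume (c). Lemma 3 applies, by Proposition 8 if $k=n$ and by Lemma 4 if $k<n$. So $f=\int\Phi_\lambda\,d\mu$.

For $\psi\in\mathcal E_k$ and $v\in PW^W$, we have $v\psi\in\mathcal E_k$ and $Q_{v\psi}=vv^*Q_\psi$. By the last part of Lemma 3, every $\lambda\in\operatorname{supp}\mu$ is $k$-positive.

Suppose that such a $\lambda$ has a pair of type $(m,\sigma)$ with $\sigma\ge\frac12$. By (7), $\sigma>\frac12$. Then $m\ge k+1$: this is trivial for $k=0$, and follows from Proposition 7 otherwise.

If $k=n$, this contradicts $2m\le N$. If $k<n$, then
$$\max_j\operatorname{Re}\lambda_j\ge\sigma+\frac{m-1}2>\frac{k+1}2 .$$
On the other hand, $p\le p_k$ means that $1-\frac2p\le\frac{k+1}{N-1}$. So Lemma 4 gives $\max_j\operatorname{Re}\lambda_j\le\frac{k+1}2$, a contradiction.

Hence $\operatorname{supp}\mu\subset\Lambda/W$, which is (d).

To recover the theorem of [1], let $p\le2$. Then $\mu$ lives on $i\mathbb R^N$ by Lemma 4. Also $f\in L^2$, because $f$ is bounded. Comparing $\omega_f(v)=\int v\,d\mu$ with (1) shows that $d\mu=\hat f(-it)\,d\mathrm{Pl}(t)$. Thus $\hat f$ is nonnegative and integrable, and $f$ is its inverse transform.

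### Sharpness

Let $k<n$ and $m=k+1$, so that $2m\le N$. Let $\lambda^\sigma$ consist of two strings of length $m$ with centres $\pm\sigma$, together with $N-2m$ zeros. For $\frac12<\sigma<1$, put
$$f(x)=e^{-(\log\det x)^2}\,\Phi_{\lambda^\sigma}(x).$$
This is a Gaussian mixture of the functions $\Phi_{\lambda^\sigma+it(1,\dots,1)}$, $t\in\mathbb R$.

Each of these parameters has exactly one pair, of type $(m,\sigma)$. By Proposition 7, each is $k$-positive and is not $(k+1)$-positive. By (4) and Lemma 5, $f$ satisfies (b), and hence (c).

By Lemma 6, $\Phi_{\lambda^\sigma}$ is not positive definite. It is invariant under scaling and agrees with $f$ on $\{\det=1\}$. So $f$ is not positive definite. This already shows that no $k<n$ works without a hypothesis on $f$.

Put $\theta=m/(N-1)=1-2/p_k$. We claim that $\lambda^{1/2}\in\theta\operatorname{conv}(W\delta)$. Both $\lambda^{1/2}$ and $\theta\delta$ have coordinates symmetric about zero. By Rado's majorisation theorem, it suffices to compare the sums of their $j$ largest coordinates for $j\le N/2$.

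For $j\le m$, these sums are respectively
$$\frac{jm}2-\Big\lfloor\frac{j^2}4\Big\rfloor\qquad\text{and}\qquad\frac{jm}2-\theta\,\frac{j(j-1)}2 .$$
Since $\theta\le\frac m{2m-1}\le\frac{j+1}{2j}$, we have $\theta\frac{j(j-1)}2\le\frac{j^2-1}4\le\lfloor j^2/4\rfloor$. For $m<j\le N/2$, the first sum stays constant and the second increases. This proves the claim.

Now let $p>p_k$, and choose $\theta'$ with $\theta<\theta'<1-2/p$. For $\sigma$ close to $\frac12$, we have $\lambda^\sigma\in\theta'\operatorname{conv}(W\delta)$. By (F6), $\Phi_{\lambda^\sigma}$ is bounded and lies in $L^p(\{\det=1\})$. So $f$ is bounded and lies in $L^p(M)$. ∎

## 7. Proof of Theorem 2

Let $\mathcal V\subset L^2(T\backslash U)$ be an isotypic component. It is finite-dimensional. Let $\varepsilon_\lambda(x)$ be the projection of $u\mapsto e_\lambda(u\cdot x)$ onto $\mathcal V$. We use the known formulas for the normalised intertwining operators [16, 17; 12, Ch. III].

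**(F7)** For a simple root $\alpha$ with reflection $s_\alpha$, we have $\varepsilon_{s_\alpha\lambda}=R_\alpha(\lambda_\alpha)\,\varepsilon_\lambda$. In a basis independent of $z$, the operator $R_\alpha(z)$ is diagonal, with entries $q(-z)/q(z)$, where
$$q(z)=\Big(\tfrac12\big(z+\tfrac{m_\alpha}2+m_{2\alpha}\big)\Big)_a\,\Big(\tfrac12\big(z+\tfrac{m_\alpha}2+1\big)\Big)_b .$$
Here $(\cdot)_a$ is the rising factorial, and $a\ge b\ge0$ are integers. In particular, $R_\alpha(z)$ is holomorphic for $\operatorname{Re}z>-\kappa_\alpha$ and invertible for $|\operatorname{Re}z|<\kappa_\alpha$. For some $\mathcal V$, one entry has a simple zero at $z=\kappa_\alpha$.

Let $\lambda$ be Hermitian, with $\operatorname{Re}\lambda$ dominant and $w\lambda=-\bar\lambda$. A reduced expression of $w$ gives $\varepsilon_{w\lambda}=A_w(\lambda)\varepsilon_\lambda$. The operator $A_w(\lambda)$ is a product with one factor $R_\alpha(\lambda_\beta)$ for each indivisible positive root $\beta$ made negative by $w$. In that factor, $\alpha$ is a simple root conjugate to $\beta$.

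By (F2) and Parseval's formula,
$$\mathcal K^\lambda(x,y)=\sum_{\mathcal V}\langle\varepsilon_\lambda(x),A_w(\lambda)\,\varepsilon_\lambda(y)\rangle .$$
Each summand is obtained from $\mathcal K^\lambda$ by an isotypic projection in both variables. So it is Hermitian, and it is positive definite whenever $\mathcal K^\lambda$ is. By (F3), the vectors $\varepsilon_\lambda(x)$ span $\mathcal V$. Hence $A_w(\lambda)$ is self-adjoint, and
$$\Phi_\lambda\text{ is positive definite}\iff A_w(\lambda)\ge0\text{ on every }\mathcal V.\tag{13}$$

**The range $p\le p_X$.** A positive definite $f$ clearly has positive $\omega_f$. Conversely, let $f\in L^p$ have positive $\omega_f$. By Lemma 4, $f$ is a mixture of functions $\Phi_\lambda$ with $\lambda$ Hermitian and $\operatorname{Re}\lambda\in\theta_X\operatorname{conv}(W\rho)$. We show that each of them is positive definite, by the usual deformation argument for complementary series.

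Take $\operatorname{Re}\lambda$ dominant. Then $0\le\operatorname{Re}\lambda_\beta\le\kappa_\beta$ for all $\beta$. For $0\le t\le1$, put $\lambda^t=t\operatorname{Re}\lambda+i\operatorname{Im}\lambda$. Then $w\lambda^t=-\overline{\lambda^t}$.

The operators $A_w(\lambda^t)$ are self-adjoint and continuous on $[0,1]$. They are invertible for $t<1$, by (F7). Also $A_w(\lambda^0)$ is the identity, because $w\lambda^0=\lambda^0$ and the vectors $\varepsilon_{\lambda^0}(x)$ span $\mathcal V$. So $A_w(\lambda)\ge0$, and (13) applies.

**The range $p>p_X$.** Let $\mathcal R$ be the set of indivisible positive roots $\beta$ with $\theta_X\rho_\beta=\kappa_\beta$. Each of them maximises $\rho_\beta$ on its $W$-orbit, so it is the dominant root of that orbit. In particular $w_0\beta=-\beta$, where $w_0$ is the longest element of $W$.

An irreducible root system has at most two orbits of indivisible roots, and roots in different orbits are not proportional. So $\mathcal R$ is linearly independent.

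Fix $\beta\in\mathcal R$. By perturbing $\theta_X\rho$ along the span of $\mathcal R$, we obtain dominant real vectors $\gamma$, arbitrarily close to $\theta_X\rho$, such that
$$w_0\gamma=-\gamma,\qquad\gamma_\beta=\kappa_\beta,\qquad 0<\gamma_{\beta'}<\kappa_{\beta'}\ \text{ for every other indivisible positive root }\beta'.$$

In $A(t)=A_{w_0}(t\gamma)$, every factor except the one belonging to $\beta$ is invertible at $t=1$. Choose $\mathcal V$ so that this factor has a diagonal entry with a simple zero there. Then the Smith form of $A(t)$ over the convergent power series in $t-1$ has an entry of order one.

By Rellich's theorem, the self-adjoint analytic family $A(t)$ is analytically diagonalisable. By uniqueness of the Smith form, one of its eigenvalues has a simple zero at $t=1$. That eigenvalue is negative for some $t$ arbitrarily close to $1$.

For such $t$, the function $f=\Phi_{t\gamma}$ is not positive definite, by (13). Its transform is positive, since $\omega_f(vv^*)=|v(t\gamma)|^2$. Finally, $\theta_X<1-2/p$. So (F6) gives $f\in L^p$ once $t\gamma$ is close enough to $\theta_X\rho$. ∎
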